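\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\prt}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\mip}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Fermi acceleration in drums of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

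\begin{document}

\begin{abstract}
Hard balls move under gravity and reflect specularly in a smooth bounded drum in periodic motion. For every rigid drum, in every dimension $d\ge2$, we show that the fastest possible growth of energy is bounded, linear or quadratic, and we determine which. It is bounded only if the drum turns steadily about a vertical axis. A drum without continuous symmetries whose shape or size changes produces exponential growth. For drums without continuous symmetries we also find the optimal linear rate under steady rotation and the optimal exponent, in the limit of many small balls. The accelerating trajectories are constructed for gases in which one ball is much lighter than the others.
\end{abstract}

\maketitle

\section{Introduction}

This article is about hard balls bouncing in a drum that moves periodically in a gravitational field. We ask for which drums and which motions the energy of the balls can tend to infinity, and how fast. For a rigid drum the answer is that a conservation law is the only obstruction. Unless the drum turns steadily about a vertical axis, it accelerates some system of balls, whatever its shape. We assume nothing about convexity or about the billiard dynamics in the drum at rest.

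The drum $D_t\subset\R^d$, $d\ge2$, is a bounded connected open set with $C^\infty$ boundary, depending smoothly on $t$ with period $T$. It holds balls labeled $0,\dots,n$, with radius $r$, masses $m_i$, total mass $M$ and total kinetic energy $E(t)$. The acceleration of gravity is $g\in\R^d$. Collisions are elastic, and reflections are specular relative to the moving wall. A \emph{trajectory} is a motion defined for all $t\ge0$, with finitely many collisions in each bounded time interval and only one point of contact at a time.

Our upper bounds hold for all masses. Our lower bounds concern a light ball moving among heavy ones. We say that a statement holds \emph{for Lorentz gases} with a given $n$ if it holds for arbitrary $m_1,\dots,m_n$, provided that $m_0$ is small enough and then $r$ is small enough. These parameters are fixed along the trajectory. We prove no lower bounds for a single ball or for equal masses, and we do not claim that the accelerating trajectories have positive measure.

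\subsection{Rotating drum}
Let a fixed domain $D$ rotate with constant angular velocity $\omega>0$ in a two-dimensional subspace $\Pi$, and let $g_\Pi$ be the projection of $g$ on $\Pi$. Burdzy, Duarte, Gauthier, Graham and San Martin \cite{BDGGS} proved that the energy is bounded when $g=0$. With gravity, they found linear growth for a modified reflection rule. For specular reflections they showed that any given energy can be exceeded in a nearly circular drum which depends on that energy.

We obtain unbounded trajectories in a fixed drum. In dimensions 2 and 3, Fermi acceleration occurs if and only if $g_\Pi\ne0$ and $D$ is not invariant under the rotation (Corollary \ref{cor}). Even a disc rotating about a point other than its center accelerates Lorentz gases.

We say that a domain has a \emph{continuous symmetry} if it is preserved by a nontrivial one-parameter group of isometries. If $D$ has none, the optimal rate of growth per unit mass is
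\begin{equation}\label{Gamma}
\Gamma=\frac{\omega\,|g_\Pi|\,P}{2\pi},
\end{equation}
where $P$ is the perimeter of the convex hull of the projection of $D$ on $\Pi$. No trajectory gains energy at a rate above $M\Gamma$. Lorentz gases attain every rate below $M'\Gamma$, where $M'$ is the mass of all the balls except a fixed number of the lightest ones (Theorem \ref{rate}).

\subsection{Other rigid motions}\label{types}
Let $D_t=c(t)+R(t)D$, where $c(t)\in\R^d$ and $R(t)\in SO(d)$ are smooth and periodic. We distinguish three types of motion. Below, $D'$ is a fixed domain and $\Om$ is a constant skew-symmetric matrix.
\begin{itemize}
\item \emph{Type 0}: $D_t=c_0+e^{t\Om}D'$ with constant $c_0$ and $\Om g=0$. This is steady rotation about a vertical axis.
\item \emph{Type 1}: each $D_t$ is a translate of $e^{t\Om}D'$, but the motion is not of type 0.
\item \emph{Type 2}: all other motions.
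\end{itemize}
Theorem \ref{class} says that the fastest growth of energy for a motion of type $p$ is of order exactly $t^p$. It covers all drums, including those with continuous symmetries.

\subsection{Drum with changing shape}
Suppose that no $D_t$ has a continuous symmetry. If the domains $D_t$ are not all congruent then Lorentz gases have trajectories with exponentially growing energy. The optimal exponent in the limit of many small balls is
\begin{equation}\label{Lambda}
\Lambda=\frac2T\int_0^T\lambda(t)\,dt
\end{equation}
(Theorem \ref{shape}). Informally, $\lambda(t)$ is the least number for which some velocity field in $D_t$ keeps up with the wall without contracting any segment at a relative rate above $\lambda(t)$.

\subsection{The mechanism}
The light ball carries most of the energy. Since the heavy balls are small, a minute change of the initial data sends it to any ball that it can see. By bouncing between two heavy balls, or between a heavy ball and the wall, it pushes them apart like a compressed strut. We show in Section \ref{sec:struts} that in every sufficiently dense configuration these struts generate all forces allowed by symmetry. Hence the light ball can steer the others. In a rotating drum it holds most of the mass on the rising side, and the drum works against gravity forever. Sections \ref{sec:rigid} and \ref{sec:shape} deduce the theorems from a general steering result, which is proved in Section \ref{sec:steer}.

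\subsection{Literature review}
See \cite{Dol,GRT} for surveys of Fermi acceleration. Gaining energy by switching between fast motions according to the phase of the forcing is an idea of Mather, developed in \cite{BT,DLS,GT1}. The closest results for billiards are those of Gelfreich and Turaev \cite{GT2} and of Gelfreich, Rom-Kedar and Turaev \cite{GRT}. They give exponentially accelerating orbits of one particle, assuming that the frozen tables have suitable hyperbolic periodic orbits with transverse connections. An exponential upper bound for one particle is also proved in \cite{GRT}. Tables close to ellipses and tables with moving slits are treated in \cite{DFT,Zhou}. Batisti\'c \cite{Bat} predicted, by physical arguments and simulations, that acceleration in a chaotic table of fixed shape is governed by the way it rotates.

The shadowing of collision chains by trajectories of small balls goes back to Chen \cite{Chen} and Bolotin \cite{Bol}. For infinite chains, \cite{Bol} assumes that the limiting dynamics is hyperbolic. We replace this assumption by feedback control. Typical motion of a heavy disc driven by a light particle is studied in \cite{CD}, and control of rotating scatterers by injected particles in \cite{EJ}.

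The duality between stresses and infinitesimal motions is standard in rigidity theory \cite{RW}. Lemma \ref{cat} is a variant of the falling cat theorem \cite{Gui}. Our bound on collision impulses uses a functional of virial and Morawetz type, as in \cite{Ill,Moini}. The quantity $\lambda(t)$ is analogous to Thurston's stretch norm \cite{Thu}.

\section{Struts and steering}\label{sec:struts}

\subsection{Equations of motion}
We work in one of two settings.

\smallskip
(R) The drum is $c(t)+R(t)D$, with $R(0)=I$. For a ball at $y$ we put $x=R^{-1}(y-c)$ and $v=R^{-1}(\dot y-\dot c)$. Let $\Om=R^{-1}\dot R$ and $G=R^{-1}(g-\ddot c)$. We allow any such frame in which $\Om$, $G$ and all their derivatives are bounded. In these coordinates the drum is the fixed domain $D$, which is what $D_t$ will mean in Sections \ref{sec:struts} and \ref{sec:steer}. Let $\fk$ be the space of Killing fields tangent to $\prt D$. We place the origin at a common zero of these fields (the centroid is one), so that $\fk\subset\so(d)$.

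\smallskip
(S) No $D_t$ has a continuous symmetry. We use the inertial frame and put $\Om=0$, $G=g$, $\fk=0$.

\smallskip
In both settings $\fm$ is the orthogonal complement of $\fk$ in $\so(d)$. Between collisions,
\begin{equation}\label{eom}
\dot x_i=v_i-\Om x_i,\qquad \dot v_i=G-\Om v_i.
\end{equation}
From now on $E=\frac12\sum m_i|v_i|^2$. This differs from the kinetic energy in the inertial frame by $O(1+\sqrt E)$, which affects none of our statements. For $B\in\so(d)$ let
\[
L_B=\sum m_i\ip{Bx_i,v_i},\qquad X=\sum m_ix_i,\qquad H=E-L_\Om-\ip{G,X}.
\]
Then $H=E+O(1+\sqrt E)$.

Let $\rho(t,x)$ be the distance from $x$ to $\prt D_t$ and let $\nu=\nabla\rho$. The \emph{collar} is the set $\{\rho<\rho_0\}$, where $\rho_0$ is a fixed small multiple of the diameter of $D_t$. We choose it so that normal coordinates are smooth up to depth $2\rho_0$.

\begin{lemma}\label{laws}
In setting \textup{(R)}, $H$ and $L_K$, $K\in\fk$, do not jump at collisions, and
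\begin{equation}\label{balance}
\dot H=-L_{\dot\Om}-\ip{\dot G,X},\qquad \dot L_K=L_{[\Om,K]}-\ip{KG,X}.
\end{equation}
In setting \textup{(S)}, $H$ changes only at the wall, where an impulse $J\nu$ changes it by $-J\prt_t\rho$.
\end{lemma}

\begin{proof}
Collisions of two balls preserve $E$ and every $L_B$, because the impulse is parallel to the line of centers. In (R), a reflection preserves $|v-\Om x|^2$, and hence $H$. It preserves $L_K$ because $Kx$ is orthogonal to the impulse. Formulas \eqref{balance} follow from \eqref{eom}. In (S), a reflection reverses the sign of $\prt_t\rho+\ip{\nu,v}$. So the mean of the normal velocities before and after it is $-\prt_t\rho$.
\end{proof}

\subsection{Dense configurations are jammed}
A \emph{configuration} $q=(x_1,\dots,x_n)$ consists of distinct points of $D_t$, the centers of the heavy balls. An \emph{inner strut} $e$ is a segment $[x_i,x_j]\subset D_t$, and $\ell_e=|x_i-x_j|$. If $x_i$ is in the collar, the shortest segment from $x_i$ to the wall is a \emph{wall strut}. Traversing it will always mean a round trip, so we put $\ell_e=2\rho(t,x_i)$. We write $\nabla\ell_e\in\R^{nd}$ for the gradient in $q$.

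A \emph{stress} $\sigma$ assigns weights $\sigma_e\ge0$ to the struts, with $\sum\sigma_e\ell_e=1$. Let
\[
F(\sigma)=\sum\sigma_e\nabla\ell_e,\qquad
\mu(\sigma)=-\sum\sigma_e\prt_t\ell_e,\qquad
\iota(\sigma)=4\sum_{\rm inner}\sigma_e+6\sum_{\rm wall}\sigma_e .
\]
The stress is \emph{balanced} if $F(\sigma)=0$.

A strut is \emph{free} if it passes through no other center. Subdividing a strut at the centers on it expresses $\ell_e$, $\nabla\ell_e$ and $\prt_t\ell_e$ as the same positive combination of those of free struts. So every stress can be replaced by one on free struts, with the same $F$ and $\mu$.

Each $\nabla\ell_e$ is orthogonal to $\fk q=\{(Kx_1,\dots,Kx_n):K\in\fk\}$. We call $q$ \emph{jammed} if the nonnegative combinations of the $\nabla\ell_e$ fill $(\fk q)^\perp$. We call $q$ \emph{$h$-dense} if every point of $\overline{D_t}$ is at distance less than $h\operatorname{diam}D_t$ from a center.

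\begin{lemma}\label{limit}
Let $(t_k,\theta_k,\lambda_k)\to(t,\theta,\lambda)$. Let $q_k$ be a $(1/k)$-dense configuration in $D_{t_k}$, and let $\xi_k$ be uniformly bounded $\R^d$-valued functions on the points of $q_k$, such that
\begin{equation}\label{discrete}
\theta_k\prt_t\ell_e+\ip{\nabla\ell_e,\xi_k}+\lambda_k\ell_e\ge0\qquad\text{for all struts }e.
\end{equation}
Then there is a bounded Borel field $\xi$ on $D_t$ with
\begin{equation}\label{field}
\begin{aligned}
\ip{\xi(y)-\xi(x),y-x}+\lambda|y-x|^2&\ge0&&\text{if }[x,y]\subset D_t,\\
\theta\prt_t\rho+\ip{\xi,\nu}+\lambda\rho&\ge0&&\text{in the collar},
\end{aligned}
\end{equation}
and the volume $|D_t|$ satisfies
\begin{equation}\label{volume}
\theta\,\prt_t|D_t|+d\lambda|D_t|\ge0.
\end{equation}
If equality holds in \eqref{volume} then $\xi(x)+\lambda x$ is a Killing field, $\theta\prt_t\rho+\ip{\xi,\nu}=0$ on $\prt D_t$, and $\max_{q_k}|\xi_k-\xi|\to0$ along a subsequence.
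\end{lemma}

\begin{proof}
Along a subsequence, the graphs of $\xi_k$ converge in the Hausdorff metric to a compact set $\cG$ which projects onto $\overline{D_t}$. The inequalities \eqref{field} hold for all values in $\cG$. The second one also holds on $\prt D_t$. So does the first when $x\in\prt D_t$, $y=x+sb$, $\ip{b,\nu(x)}>0$ and $s>0$ is small, because $\rho$ increases along the approximating segments. Let $\xi$ be a Borel selection from $\cG$.

Mollifying the first inequality shows that the symmetric part of $D\xi+\lambda I$ is a positive semidefinite matrix-valued measure. Let $\phi_s=\min(1,(\rho/s-1)_+)$. Integration by parts gives, as $s\downarrow0$,
\[
\int\phi_s\,(\operatorname{div}\xi+d\lambda)+\frac1s\int_{s<\rho<2s}\big(\theta\prt_t\rho+\ip{\xi,\nu}+\lambda\rho\big)
\longrightarrow\theta\,\prt_t|D_t|+d\lambda|D_t|.
\]
Both terms are nonnegative, which proves \eqref{volume}.

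If the limit is zero then the measure vanishes. So $\xi$ agrees almost everywhere with a field $\xi_0$ such that $\xi_0(x)+\lambda x$ is Killing. The second term then shows that $\theta\prt_t\rho+\ip{\xi_0,\nu}=0$ on $\prt D_t$.

Let $(x,\eta)\in\cG$. The first inequality in \eqref{field} gives $\ip{\xi_0(x)-\eta,b}\ge0$ for every direction $b$ pointing from $x$ into $D_t$. For interior $x$ this means $\eta=\xi_0(x)$. For $x\in\prt D_t$ it means $\xi_0(x)-\eta=c\nu$ with $c\ge0$, while the second inequality gives $c\le0$. Thus $\cG$ is the graph of $\xi_0$.
\end{proof}

\begin{proposition}\label{jam}
There is $h>0$ such that, for all $t$, every $h$-dense configuration in $D_t$ is jammed and affinely spans $\R^d$. Moreover, its free inner struts form a connected graph, with two nonparallel struts at each center.
\end{proposition}

\begin{proof}
Suppose that $q_k$ is $(1/k)$-dense in $D_{t_k}$ and not jammed. We may assume that $t_k$ converges. By Farkas' lemma there is $\xi_k\notin\fk q_k$ with $\ip{\nabla\ell_e,\xi_k}\ge0$ for all $e$. Subtract the nearest element of $\fk q_k$ in the maximum norm and rescale, so that the norm of $\xi_k$ and its distance to $\fk q_k$ both equal 1. Lemma \ref{limit} with $\theta_k=\lambda_k=0$ gives $K\in\fk$ with $\max|\xi_k-K|\to0$ along a subsequence. This is a contradiction.

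Every point of $D_t$ sees all of some ball of fixed radius in the connected set $\{\rho>\rho_0/2\}$. Nearby centers which are close to that set see each other. The remaining claims follow for small $h$, after subdividing struts.
\end{proof}

Fix this $h$, and fix $n_0\ge d^2$ such that each $D_t$ contains an $h$-dense set of $n_0$ points. For $n\ge3n_0$, let $\cQ_t$ be the set of configurations of $n$ points, some $n_0$ of which are $h$-dense. The set $\cQ=\{(t,q):q\in\cQ_t\}$ is open.

Each $\cQ_t$ is connected. Indeed, while one dense group of $n_0$ points is held fixed, the other points can be moved to any distinct unoccupied positions, because $d\ge2$. To join $q$ to $q'$, choose $n_0$ labels outside a dense group of $q$ and a dense group of $q'$. Move these points to a dense position disjoint from $q$ and $q'$. Then move all the other points to their places in $q'$, and finally move the chosen ones.

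\subsection{The steering result}
A \emph{program} is a finite collection of continuous families $t\mapsto(q_*(t),\sigma(t))$, each defined on a closed interval of time modulo $T$. Here $q_*(t)\in\cQ_t$, and $\sigma(t)$ is a balanced stress on a fixed set of free struts. An \emph{order} available at time $t$ consists of the value $(q_*,\sigma)$ of one of these families at $t$, and an element $\alpha\in\fm$ with $|\alpha|\le1$. In (R) the families are constant and defined for all $t$, and $\sigma$ plays no role in the conclusions. Put $X(q)=\sum_{i\ge1}m_ix_i$.

A \emph{counter} is a quantity $\int_0^t(L_{B(s)}+\ip{b(s),X})\,ds$, where $B$, $b$ and all their derivatives are bounded. Examples are the components of $U(t)\in\fm$ and $W(t)\in\R^d$, defined by
\[
\ip{U(t),B}=\int_0^tL_B\,ds\quad(B\in\fm),\qquad W(t)=\int_0^tX\,ds .
\]
For a time interval, $\cJ$ denotes the sum of the impulses at the wall plus twice the sum of the impulses between balls.

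\begin{proposition}\label{steer}
Fix $n\ge3n_0$, masses $m_1,\dots,m_n$, a program, finitely many counters and $\delta>0$. For every sufficiently small $m_0$ there are positive constants $a,C,r_0,E_0$ with the following property.

For $r<r_0$ and any $E(0)\ge E_0$, a motion of the balls can be constructed as a succession of \emph{moves}. Before each move we receive \emph{readings} of the time and of the counters, with errors at most $Cr$. We may then choose any order available at the time read. The move has duration $\Delta t\in[C^{-1}E^{-1/2},CE^{-1/2}]$, it changes $E$ by a factor $1+O(E^{-1/2})$, and it satisfies
\begin{align}
|\Delta U-\alpha|&<\delta,& \Big|\frac{\Delta W}{\Delta t}-X(q_*)\Big|&<\delta&&\text{in \textup{(R)}},\label{moveR}\\
\Big|\frac{\Delta H}{2E\Delta t}-\mu(\sigma)\Big|&<\delta,& \Big|\frac{\cJ}{2E\Delta t}-\iota(\sigma)\Big|&<\delta&&\text{in \textup{(S)}}.\label{moveS}
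\end{align}
The construction can be continued as long as $E\ge E_0$ and, in \textup{(R)},
\begin{equation}\label{continue}
E\ge E(0)/2,\qquad |L_K(t)-L_K(0)|\le a|K|\sqrt E\quad(K\in\fk).
\end{equation}
\end{proposition}

The readings are inexact because later orders slightly alter the earlier motion. At each finite stage the proof produces a family of provisional motions. All of them obey \eqref{eom}, the collision laws and the conclusions above, with the same readings. So the continuation conditions can be checked by induction from these facts alone, as we do below.

\section{Rigid drum with arbitrary shape}\label{sec:rigid}

\begin{theorem}\label{class}
Suppose that the drum performs a periodic rigid motion of type $p\in\{0,1,2\}$, as defined in Section \ref{types}.

\textup{(i)} For any number of balls, any masses and any radius, every trajectory satisfies $E(t)=O(t^p)$ as $t\to\infty$.

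\textup{(ii)} If $p\ge1$ then Lorentz gases with $n\ge3n_0$ have trajectories with
\[
\liminf_{t\to\infty}E(t)/t^p>0.
\]
\end{theorem}

\begin{theorem}\label{rate}
Suppose that $D$ rotates in $\Pi$ with constant angular velocity $\omega>0$, and let $\Gamma$ be given by \eqref{Gamma}.

\textup{(i)} For any number of balls, any masses and any radius, every trajectory satisfies $E(t)\le M\Gamma t+O(\sqrt t)$.

\textup{(ii)} Suppose that $D$ has no continuous symmetry and $n\ge3n_0$. Let $M'$ be the sum of the $n-n_0$ largest of $m_1,\dots,m_n$, and let $0<\gamma<M'\Gamma$. If $m_0$ and then $r$ are small enough, there is a trajectory with $E(t)=\gamma t+O(\sqrt t)$.
\end{theorem}

Note that $M'/M\to1$ as $n\to\infty$ if the heavy balls have equal masses.

\begin{corollary}\label{cor}
Let $d\in\{2,3\}$, and let $D$ rotate steadily in $\Pi$. Some system of balls has a trajectory with unbounded energy if and only if $g_\Pi\ne0$ and $D$ is not invariant under the rotation. In that case Lorentz gases with $n\ge3n_0$ have trajectories with linearly growing energy.
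\end{corollary}

\subsection{Following a prescribed average motion}
Let $\cA$ be the convex hull of $\{X(q):q\in\cQ_t\}$. It is open, and in (R) it does not depend on $t$. Let $\cX\subset\cA$ be compact. Choose configurations $q^1,\dots,q^k$ and $\delta\le1/4$ such that the convex hull of the points $X(q^j)$ contains the $2\delta$-neighborhood of $\cX$. We apply Proposition \ref{steer} to the program formed by the $q^j$. In this section constants may depend on the masses, but not on $r$ or $E(0)$ unless they describe an individual trajectory.

\begin{lemma}\label{follow}
There are $c,C>0$ with the following property. Let $\bar L(t)\in\fm$ and $\bar X(t)\in\cX$ be measurable functions, announced at least $T/4$ in advance. Suppose that $L^*(t):=\sup_{s\le t+T/4}|\bar L(s)|$ satisfies $L^*\le c\sqrt E$. Then the orders can be chosen so that, as long as the construction continues,
\[
\Big|U(t)-\int_0^t\bar L\Big|\le C(1+rL^*(t)),\qquad
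\Big|W(t)-\int_0^t\bar X\Big|\le C\big(r+E(0)^{-1/2}\big).
\]
\end{lemma}

\begin{proof}
Let $f=U-\int\bar L$. The readings give a value $\hat f$ with $|\hat f-f|\le Cr(1+L^*)$. Choose $\alpha=-\hat f/|\hat f|$, or $\alpha=0$ if $\hat f=0$. For small $c$, \eqref{moveR} gives $|\Delta f-\alpha|\le1/2$. So $|f|$ decreases over the move whenever $|f|\ge C(1+rL^*)$. Within a move $f$ varies by a bounded amount.

Now let $f=W-\int\bar X$, which is known up to $Cr$. Choose $q^j$ with $\ip{X(q^j)-x,\hat f}\le-2\delta|\hat f|$ for all $x\in\cX$. Then $\ip{\Delta f,\hat f}\le-\delta|\hat f|\Delta t$, and $f$ varies by at most $C\Delta t$ within the move. So $|f|$ decreases over the move whenever $|f|\ge C(r+\Delta t)$.
\end{proof}

\subsection{The optimal linear rate}
\begin{proof}[Proof of Theorem \ref{rate}]
Use the rotating frame, with the origin on the axis; the formula for $\dot H$ in \eqref{balance} holds for any choice of origin. Then $\Om$ is constant and $\dot H=\ip{-\dot G,X}$. The vector $-\dot G$ has length $\omega|g_\Pi|$ and rotates uniformly in $\Pi$. By Cauchy's perimeter formula, the time average of $\sup_{x\in D}\ip{-\dot G,x}$ is $\Gamma$. This proves (i).

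Place the $n_0$ lightest heavy balls in an $h$-dense position, and let $X_0$ be their contribution to $X$. The other heavy balls can all be put near any point of $D$, so $\overline\cA\supset X_0+M'D$. Since $\dot G$ has mean zero, there is a periodic step function $\bar X^+$ with values in $\cA$ such that
\[
\int_0^T\ip{-\dot G,\bar X^+}\,dt>\gamma T.
\]
For a constant $\bar X^-\in\cA$ the integral is zero.

Apply Lemma \ref{follow} with $\bar L=0$, and with $\cX$ the set of values of $\bar X^\pm$. Integration by parts shows that the gain of $H$ over a period differs from the corresponding integral by $O(r+E(0)^{-1/2})$. So, for small $r$ and large $E(0)$, the gain exceeds $\gamma T$ with $\bar X^+$ and is less than $\gamma T$ with $\bar X^-$.

The increment $H(t)-H(0)$ is a counter. Read it near the middle of each period. Use $\bar X^+$ in the next period if the reading is below $\gamma t$, and $\bar X^-$ otherwise. Then $|H(t)-H(0)-\gamma t|\le C$. Since $\fk=0$, this implies the continuation conditions for large $E(0)$, and it proves (ii).
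\end{proof}

\subsection{The classification}
\begin{proof}[Proof of Theorem \ref{class}]
(i) For type 0 there is a frame in which $\Om$ and $G$ are constant, so $\dot H=0$. For type 1 there is a frame, centered at the centroid, in which $\Om$ is constant, so $|\dot H|\le C$. In general $|\dot H|\le C(1+\sqrt E)$.

(ii) The difficulty is that in a symmetric drum the struts cannot change the angular momenta $L_K$. We must keep these small by means of \eqref{balance} while increasing $H$.

\smallskip\noindent
\emph{Step 1: the frame.}
The identity component $\mathcal K$ of the symmetry group of $D$ is compact and preserves the convex set $\cA$. Averaging gives a fixed point in $\cA$. After moving the origin we may assume that $0\in\cA$, and we let $\cX$ be a small closed ball about 0.

Replace $R(t)$ by $R(t)k(t)$, where $k(t)\in\mathcal K$ solves $\dot k=-\Om^{\fk}k$, $k(0)=I$, and $\Om^\fk$ is the component of $\Om$ in $\fk$. In the new frame $\Om(t)\in\fm$ and
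\begin{equation}\label{equiv}
\Om(t+T)=k(T)^{-1}\Om(t)k(T),\qquad G(t+T)=k(T)^{-1}G(t).
\end{equation}
For $\pi=(\theta,K)\in\R\times\fk$ put
\[
B_\pi=\theta\dot\Om+[\Om,K]\in\fm,\qquad G_\pi=\theta\dot G-KG.
\]
Define $Y(t)\in\R\times\fk$ by letting $\ip{Y(t),\pi}$ be the increment of $\theta H-L_K$ over $[0,t]$. By \eqref{balance},
\begin{equation}\label{Y}
\ip{\dot Y,\pi}=-\ip{B_\pi,\dot U}-\ip{G_\pi,\dot W}.
\end{equation}
In particular, the components of $Y$ are counters.

Let $V_1$ be the orthogonal complement of $\{\pi:B_\pi\equiv0\}$, and let $V_2\supset V_1$ be that of $\{\pi:B_\pi\equiv0,\ G_\pi\equiv0\}$. By \eqref{equiv}, a time shift by $T$ acts on $\pi$ by an orthogonal map which preserves these spaces. Since $\R\times\fk$ has finite dimension, we may replace $T$ by a multiple so that it suffices to test the two identities on any one \emph{window} $[jT,(j+1)T]$.

\smallskip\noindent
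\emph{Step 2: let $e_0=(1,0)$. Then $e_0\in V_1$ for type 2, and $e_0\in V_2$ for type 1.}

If $e_0\notin V_1$ then $B_\pi\equiv0$ for some $\pi=(1,K)$. Hence $\Om(t)=e^{tK}\Om(0)e^{-tK}$. The frame $R(t)e^{tK}$ describes the same drum and has constant angular velocity $\Om_0=\Om(0)+K$. So the type is 0 or 1.

If $e_0\notin V_2$ then we can also require $G_\pi\equiv0$. This says that $g-\ddot c=e^{t\Om_0}G(0)$. Averaging over time shows that $g$ is the projection of $G(0)$ on $\ker\Om_0$. Write $g-G(0)=\Om_0^2c_1$. Since $c$ is bounded, $c(t)=c_0+e^{t\Om_0}c_1$. The drum is therefore $c_0+e^{t\Om_0}(D+c_1)$ with $\Om_0g=0$, which is type 0.

\smallskip\noindent
\emph{Step 3: feedback.}
Given $\bar L$ and $\bar X$, define $\bar Y$ by \eqref{Y} with $\bar L,\bar X$ in place of $\dot U,\dot W$, and $\bar Y(0)=0$. On each window, the increment of $\bar Y$ is a linear function of $(\bar L,\bar X)$. Its range is $V_2$, and its range for $\bar X=0$ is $V_1$. Hence there is $\beta>0$ such that every increment $z_1+z_2$ with $z_1\in V_1$, $z_2\in V_2$, $|z_2|\le2\beta$ is attained with
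\begin{equation}\label{inverse}
\bar X\in\cX,\qquad|\bar L|\le C(1+|z_1|).
\end{equation}
By \eqref{equiv} the constants do not depend on the window.

Call a vector \emph{small} if it is the sum of a vector in $V_1$ of length $O(1+rL^*)$ and a vector in $V_2$ of length $O(r+E(0)^{-1/2})$. Let $\Theta=Y-\bar Y$. By Lemma \ref{follow} and integration by parts in \eqref{Y}, increments of $\Theta$ over times at most $3T$ are small. The error in a value of $\Theta$ computed from readings is also small.

Put $y_j=\beta j$ for type 1. For type 2 put $y_j=(\sqrt{E(0)}+\gamma j)^2-E(0)$, with $\gamma>0$ to be chosen. Let $\hat\Theta_j$ be the value of $\Theta$ read near the middle of window $j-1$, with $\hat\Theta_{-1}=\hat\Theta_0=0$. On window $j$ choose $\bar L,\bar X$ so that
\[
\bar Y((j+1)T)=y_{j+1}e_0-\hat\Theta_j .
\]
The required increment is $(y_{j+1}-y_j)e_0$ plus a small vector. By Step 2 it can be attained as in \eqref{inverse}, if $r$ is small and $E(0)$ is large.

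Let $L_j^*$ be the supremum of $|\bar L|$ through window $j$. Then
\[
L_j^*\le C(1+rL_{j-1}^*+y_{j+1}-y_j).
\]
The differences $y_{j+1}-y_j$ do not decrease. So for small $r$ we obtain, on window $j$,
\[
L_j^*+|Y(t)-y_je_0|\le C(1+y_{j+1}-y_j),
\]
with $C$ independent of $\gamma$. If $\gamma$ is small and $E(0)$ is large, the right side is an arbitrarily small multiple of $(E(0)+y_j)^{1/2}$, uniformly in $j$. Thus $E(t)/(E(0)+y_j)$ is close to 1. The continuation conditions and the hypothesis $L^*\le c\sqrt E$ hold with room to spare, so by induction they hold forever. Since $y_j$ is of order $j^p$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The motion has type 0 or 1. It has type 0 if $g_\Pi=0$ or if $D$ is invariant. Conversely, suppose that $g_\Pi\ne0$ and the type is 0. If $d=2$ then $\Om g=0$ forces $\Om=0$, so $D$ is invariant.

Let $d=3$. The difference between the generators of the given rotation and of the vertical one is a nonzero Killing field tangent to every $\prt D_t$. Its axis is thus an axis of symmetry of every $D_t$. If it is the given rotation axis then $D$ is invariant. Otherwise $D$ has two distinct axes of symmetry, so it is a ball or a spherical shell. Its center moves both in a plane parallel to $\Pi$ and on a horizontal circle, so it is at rest. Again $D$ is invariant.
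\end{proof}

\section{Drum with changing shape}\label{sec:shape}

We now work in setting (S). Let $\lambda(t)$ be the supremum of $\mu(\sigma)$ over all balanced stresses on all finite configurations in $D_t$. Define $\Lambda$ by \eqref{Lambda}.

\begin{theorem}\label{shape}
Suppose that no $D_t$ has a continuous symmetry.

\textup{(i)} We have $0\le\Lambda<\infty$, and $\Lambda>0$ unless all $D_t$ are similar.

\textup{(ii)} For any number of balls and any masses there is $C$ such that, for small $r$, every trajectory satisfies $\limsup t^{-1}\log E(t)\le\Lambda+Cr$.

\textup{(iii)} If $0<\Lambda'<\Lambda$ then Lorentz gases with sufficiently large $n$ have trajectories with $\liminf t^{-1}\log E(t)\ge\Lambda'$.

\textup{(iv)} Unless all $D_t$ are congruent, Lorentz gases with sufficiently large $n$ have trajectories with $\liminf t^{-1}\log E(t)>0$.
\end{theorem}

\begin{proof}
Let $\lambda_n(t)$ be the supremum of $\mu(\sigma)$ over balanced stresses on configurations in $\cQ_t$. Points can be added to any configuration, so $\lambda_n\uparrow\lambda$.

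A jammed configuration has a balanced stress which is positive on all free struts. Mixing in a little of it, we see that such stresses suffice in the supremum. Since the gradients of the free struts span $\R^{nd}$, such a stress extends continuously to a balanced stress at all nearby times. Hence $\lambda_n$ and $\lambda$ are lower semicontinuous.

\smallskip
(i) A smooth velocity field $\xi$ which transports $D_t$ satisfies $\prt_t\ell_e+\ip{\nabla\ell_e,\xi}\ge-C\ell_e$. Summing against a balanced stress gives $\lambda(t)\le C$.

Fix $t$ and take $(1/k)$-dense configurations $q_k$. Linear programming duality gives solutions $\xi_k$ of \eqref{discrete} with $\theta_k=1$ and with $\lambda(t)$ as the coefficient of $\ell_e$. They are uniformly bounded. Otherwise we could divide by $\max|\xi_k|$ and apply the equality case of Lemma \ref{limit} with $\theta=\lambda=0$, which would produce a nonzero Killing field tangent to $\prt D_t$.

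So Lemma \ref{limit} gives a field $\xi_t$ satisfying \eqref{field} with $\theta=1$ and $\lambda=\lambda(t)$, and
\[
\lambda(t)\ge-\frac1d\,\prt_t\log|D_t|.
\]
The right side has mean zero, so $\Lambda\ge0$.

If $\Lambda=0$ then equality holds for almost every $t$. At these times the normal velocity of the wall is that of an infinitesimal similarity. No nonzero infinitesimal similarity is tangent to $\prt D_t$, so this field is unique. By finite-dimensional linear algebra it exists for all $t$ and depends smoothly on $t$. Its flow consists of similarities carrying $D_0$ to $D_t$.

\smallskip
(ii) Let $n_{ij}=(x_i-x_j)/|x_i-x_j|$, and let $\tilde\nu(t,x)$ be a smooth periodic field equal to $\nu$ near the wall. Put
\[
\Psi=\sum_{i<j}m_im_j\ip{v_i-v_j,n_{ij}}+2M\sum_im_i\ip{\tilde\nu(t,x_i),v_i}.
\]
The first sum does not decrease between collisions. At a collision of balls $i$ and $j$ with impulse $J$, it increases by
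\[
(m_i+m_j)J+J\sum_{k\ne i,j}m_k\ip{n_{ij},n_{ik}-n_{jk}}\ge(m_i+m_j)J,
\]
because $x\mapsto|x-x_k|$ is convex. At a reflection with impulse $J$ it decreases by at most $MJ$. The second term changes by $O(rJ)$ and by $2MJ$ in these two cases. So for small $r$ every jump of $\Psi$ is at least $cJ$, with $c>0$. Between collisions $\dot\Psi\ge-C(1+E)$.

Fix $t$, mollify $\xi_t$ on a scale much smaller than $r$, and call the result $\xi$. For $s$ in a short interval about $t$ we have $\lambda(t)\le\lambda(s)+r$, and $\prt_t\rho+\ip{\xi,\nu}\ge-Cr$ on $\{\rho(s,\cdot)=r\}$. Also, the symmetric part of $D\xi$ is at least $-\lambda(t)I$ on $\{\rho(s,\cdot)\ge r/2\}$. This set contains the centers and the segments between colliding centers. Let
\begin{equation}\label{Phi}
\Phi=E-\sum m_i\ip{\xi(x_i),v_i}.
\end{equation}
By Lemma \ref{laws}, the jumps of $\Phi$ at the wall and between balls are
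\begin{equation}\label{jumps}
-J\big(\prt_t\rho+\ip{\xi,\nu}\big)\qquad\text{and}\qquad-J\ip{\xi(x_i)-\xi(x_j),n_{ij}}.
\end{equation}
Both are at most $CrJ$. Hence $\tilde\Phi=\Phi-C_1r\Psi$ has no upward jumps if $C_1$ is large. On this interval of time,
\[
\frac{d\tilde\Phi}{ds}\le(2\lambda(s)+Cr)E+C_r(1+\sqrt E),\qquad|\tilde\Phi-E|\le C_r\sqrt E,
\]
where only $C_r$ depends on $r$.

Cover a period by finitely many such intervals. While $E$ is sufficiently large, $\log\tilde\Phi$ grows at rate at most $2\lambda(s)+Cr$, and the changes of $\xi$ add at most $r$ per period. We apply this from the last time at which $E$ was below a large threshold. Since $\Lambda\ge0$, (ii) follows.

\smallskip
(iii) By monotone convergence and lower semicontinuity, for large $n$ there is a continuous periodic $\varphi<\lambda_n$ with $\frac2T\int_0^T\varphi>\Lambda'$. By compactness there is a program which offers, at every time $t$, a stress with $\mu(\sigma)>\varphi(t)$. Always choose such an order. By \eqref{moveS}, each move satisfies
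\[
\Delta\log H\ge\big(2\varphi(t)-2\delta-o(1)\big)\Delta t,
\]
where $o(1)\to0$ as $r\to0$ and $E\to\infty$. For small $\delta$ and $r$, summation gives $\log H(t)\ge\log H(0)+\Lambda't-C$. For large $E(0)$ this also shows that the energy stays large, so the construction continues forever.

\smallskip
(iv) By (iii) we may assume that $\Lambda=0$. By the proof of (i), $D_t$ is then transported by a smooth field $\xi(t,x)$ of infinitesimal similarities. Its scale factor $S(t)$ is periodic and not constant.

Use this field in \eqref{Phi}. Between collisions $\dot\Phi=-2(\dot S/S)E+O(1+\sqrt E)$. The jumps \eqref{jumps} are exactly $-rJ\dot S/S$ and $-2rJ\dot S/S$. Therefore \eqref{moveS} gives, for each move,
\begin{equation}\label{breath}
\Delta\log(S^2\Phi)=\Big(-2r\frac{\dot S}{S}\big(\iota(\sigma)+O(\delta)\big)+O(E^{-1/2})\Big)\Delta t.
\end{equation}

Take a balanced stress on the free struts of an $h$-dense set of $n_0$ points in $D_0$, and place the remaining balls off these struts. Let $\iota_1$ be its value of $\iota$. Now move one of the remaining balls to a generic point of a strut with positive weight, and subdivide that strut. This gives a balanced stress with value $\iota_2>\iota_1$.

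Transport both configurations by the similarities for $0\le t\le T$. We obtain a program with values $\iota_1/S(t)$ and $\iota_2/S(t)$. Choose the second when $\dot S<0$ at the time read, and the first otherwise. Since $\int_0^T\dot S/S^2=0$, \eqref{breath} shows that the gain of $\log(S^2\Phi)$ per period is
\[
2r\Big((\iota_2-\iota_1)\int_0^T\big(-\dot S/S^2\big)_+\,dt+O(\delta+r)\Big)+O(E^{-1/2}).
\]
This is bounded below by a positive constant if $\delta$ and $r$ are small and $E$ is large. The loss within a period is bounded, so the construction continues forever if $E(0)$ is large.
\end{proof}

\section{Steering by a light ball}\label{sec:steer}

This section proves Proposition \ref{steer}. Put
\[
\eps=\sqrt{m_0},\qquad\kappa=(2E)^{-1/2},\qquad w=\kappa\eps v_0,\qquad u_i=\kappa v_i\quad(i\ge1).
\]
On $\R^{nd}$ let $\mip{u,u'}=\sum m_i\ip{u_i,u'_i}$, with norm $\|\cdot\|$. Then $\|u\|^2+|w|^2=1$. Vectors in $\fk q$ are \emph{vertical}. Vectors orthogonal to them for $\mip{\cdot,\cdot}$ are \emph{horizontal}. We write $u=u^{\rm ver}+u^{\rm hor}$.

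A \emph{state at ball $i$} is a tuple $z=(t,\kappa,q,u,w)$, taken just before the light ball hits ball $i$. It does not record the position $x_0=x_i+2rb$ of the light ball. The unit vector $b$ will serve as the control.

\subsection{One flight}
Keep $\kappa$ fixed during a flight and use the time $\tau$ given by $dt=\eps\kappa\,d\tau$. Then \eqref{eom} becomes
\begin{align*}
x_0'&=w-\eps\kappa\Om x_0,& w'&=\eps\kappa(\eps\kappa G-\Om w),\\
x_i'&=\eps(u_i-\kappa\Om x_i),& u_i'&=\eps\kappa(\kappa G-\Om u_i).
\end{align*}
The law of collision with ball $i$ is
\[
w^+=w-\frac{2m_i}{m_i+\eps^2}\ip{w-\eps u_i,b}\,b,\qquad u_i^+=u_i-\frac\eps{m_i}(w^+-w).
\]
A reflection takes place on $\{\rho=r\}$ and reverses $d\rho/d\tau$. All these laws are smooth up to $\eps=\kappa=r=0$, uniformly in $t$. So are the increments of the counters, and the renormalization of $(\kappa,u,w)$ at the end of a flight.

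A free strut from ball $i$ to ball $j$ (with $j=i$ for a wall strut) is \emph{admissible} if its initial direction differs from $w/|w|$.

\begin{lemma}\label{flight}
Fix a state at ball $i$ with $\kappa=0$ and $w\ne0$, and an admissible strut to ball $j$. For nearby states $z$ and small $\eps$, $r$ and $y\in\R^d$, there are a unit vector $N(z,y)$ and a state $Z(z,y)$, smooth in $(z,y,\eps,r)$, with the following property. After a collision with $b=N(z,y)$, the light ball flies close to the strut and arrives at $x_j+y$ in state $Z(z,y)$. The normal relative velocity at the collision is incoming and bounded away from zero.
\end{lemma}

\begin{proof}
When $\eps=\kappa=r=0$ the heavy balls are at rest. The map $b\mapsto w^+/|w|$ is a diffeomorphism from $\{\ip{w,b}<0\}$ onto the unit sphere with $w/|w|$ removed. For an inner strut, the derivative of the transverse arrival position in the outgoing direction is $\ell_eI$. For a wall strut it is $2\rho(I-\rho A)$, where $A$ is the shape operator of the wall. This is invertible in the collar. The flight time controls the longitudinal position. The implicit function theorem now gives $b$ and the flight time.
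\end{proof}

\subsection{Pointlike balls in a frozen drum}
In this subsection $\kappa=r=y=0$, and we use the time $s=\eps\tau$. The drum is then fixed and the heavy balls have velocities $u_i$.

A \emph{walk} $\gamma$ is a sequence of consecutive free struts from ball 1 to ball 1, such that each initial direction differs from the preceding direction of arrival. It is \emph{admissible} if its first strut is. Let $\ell_\gamma$ be its length. Let $\sigma^\gamma_e$ be the number of traversals of $e$, divided by $\ell_\gamma$.

\begin{lemma}\label{walks}
Let $q\in\cQ_t$ and $w\ne0$. Every stress $\sigma$ on free struts is a limit of stresses $\sigma^\gamma$ of admissible walks. These can be chosen so that the proportion of collisions which do not exactly reverse the direction tends to zero.
\end{lemma}

\begin{proof}
By Proposition \ref{jam} there is a closed sequence of free struts through all centers. Insert about $k\sigma_e$ back and forth traversals of each strut $e$. Wherever the direction is unchanged at a center, including at the start, insert a round trip along a nonparallel strut. The number of such places does not depend on $k$. Let $k\to\infty$.
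\end{proof}

For small $\eps$, Lemma \ref{flight} lets the light ball execute any admissible walk. Let $\tilde u$ be $u$ with $\eps w/m_1$ added to its first component; this assigns the momentum of the light ball to ball 1. Let $\mathsf M$ be the mass matrix of the heavy balls. A flight along $e$ transfers the momentum $\eps|w|\nabla\ell_e+O(\eps^2)$. So over a walk
\begin{equation}\label{walk}
\begin{gathered}
\Delta s=\eps\ell_\gamma/|w|+O(\eps^2),\qquad\Delta q=\tilde u\,\Delta s+O(\eps^2),\\
\mathsf M\Delta\tilde u=|w|^2F(\sigma^\gamma)\Delta s+O(\eps^2).
\end{gathered}
\end{equation}
The angular momenta $\mip{\tilde u,Kq}$, $K\in\fk$, are exactly conserved.

\begin{lemma}\label{track}
For each compact $\cC\subset\cQ$ there is $c>0$ with the following property. Let $\bar q(s)$, $0\le s\le s_1$, be a $C^2$ path with $(t,\bar q(s))\in\cC$, with horizontal velocity, and with $\|\bar q'\|\le1/2$ and $\|\bar q''\|\le c$.

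For every $\delta_1>0$ there is $\delta_2>0$ such that the following holds. Suppose that $\eps<\delta_2$ and that the components $(t,q,u)$ of a state at ball 1 are within $\delta_2$ of $(t,\bar q(0),\bar q'(0))$. Then some sequence of walks, of total duration within $\delta_1$ of $s_1$, keeps $(q,u)$ within $\delta_1$ of $(\bar q,\bar q')$.

If $\bar q$ is constant and $\sigma$ is a balanced stress on its free struts, the walks can be taken to approximate $\sigma$ within $\delta_1$, in the sense of Lemma \ref{walks}.
\end{lemma}

\begin{proof}
Use Proposition \ref{jam}, Lemma \ref{walks} and compactness to choose $c_0>0$ and a finite list of walks with the following property. For $(t,q)$ near $\cC$, any direction of $w$ and any horizontal $f$, some listed walk is admissible, with a uniform margin, and satisfies
\begin{equation}\label{push}
\ip{F(\sigma^\gamma),f}\le-c_0\|f\|.
\end{equation}
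Put $c=c_0/8$ and $f=\tilde u-\bar q'$. Before each walk, choose $\gamma$ by \eqref{push} applied to $f^{\rm hor}$. As long as the errors are small we have $|w|^2\ge1/2$. Since $F$ annihilates vertical vectors, \eqref{walk} gives
\[
\Delta\|f\|^2\le2\Delta s\Big(-\frac{c_0}2\|f^{\rm hor}\|+\frac{c_0}8\|f\|+C\eps\Big).
\]
So $\|f\|$ decreases whenever it exceeds both $2\|f^{\rm ver}\|$ and a constant times $\eps$.

Since $\bar q'$ is horizontal at $\bar q$,
\[
\mip{f,Kq}=\mip{\tilde u,Kq}-\mip{\bar q',K(q-\bar q)}.
\]
The first term is conserved and is $O(\delta_2)$. Hence $\|f^{\rm ver}\|\le C(\delta_2+\|q-\bar q\|)$. We obtain
\[
\|f(s)\|\le C\delta_2+C\sup_{[0,s]}\|q-\bar q\|,\qquad
\|q(s)-\bar q(s)\|\le C\delta_2+\int_0^s\|f\|.
\]
Gronwall's inequality shows that both errors are $O(\delta_2)$ on $[0,s_1]$.

For a constant path, use walks approximating $(1-\vartheta)\sigma+\vartheta\sigma'$, where $\vartheta$ is small and $\sigma'$ ranges over the stresses just used. Since $F(\sigma)=0$, these satisfy \eqref{push} near $\bar q$, with $\vartheta c_0/2$ in place of $c_0$. As $\bar q''=0$, the same proof applies.
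\end{proof}

\begin{lemma}\label{cat}
Given $q,q_*\in\cQ_t$ and $\alpha\in\fm$, there is a piecewise smooth horizontal path in $\cQ_t$ from $q$ to $q_*$ along which $\int\mip{Bq,dq}=\ip{\alpha,B}$ for all $B\in\fm$.
\end{lemma}

\begin{proof}
On $\cQ_t\times\fm$, with coordinates $(q,U)$, consider the common kernel of the independent one-forms
\[
\mip{Bq,dq}-\ip{B,dU},\qquad B\in\so(d).
\]
It projects isomorphically onto the horizontal space. For $B\ne0$, the exterior derivative of the corresponding form is $2\mip{B\,\cdot,\cdot}$, which has rank at least $2n$. The horizontal space has codimension $\dim\fk<n$, so the restriction of this two-form to it is nonzero.

Hence the distribution and its first brackets span the tangent space. By the Chow--Rashevskii theorem \cite[Ch.~2]{Mon}, any two points of a connected manifold with such a distribution are joined by a piecewise smooth path tangent to it.
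\end{proof}

\subsection{Proof of Proposition \ref{steer}}
Since $dt=\kappa\,ds$, the quantities in \eqref{moveR} and \eqref{moveS} extend continuously to $\kappa=0$. There, up to $O(\eps)$, $\ip{\Delta U,B}$ equals $\int\mip{Bq,dq}$ and $\Delta W/\Delta t$ equals the time average of $X(q)$. The two ratios in \eqref{moveS} become $\kappa\Delta H/\Delta s$ and $\kappa\cJ/\Delta s$.

A reversal of the light ball has $\kappa J=2\eps|w|+O(\eps^2)$. By Lemma \ref{laws} and \eqref{walk}, over a walk $\gamma$ the first ratio is $|w|^2\mu(\sigma^\gamma)+O(\eps)$. If almost all collisions are reversals, the second is close to $|w|^2\iota(\sigma^\gamma)$. For the walks in a finite list, both ratios are bounded independently of $\eps$.

\smallskip\noindent
\emph{Step 1: moves of pointlike balls.}
Let $\cC\subset\cQ$ be a compact neighborhood of the set of all $(t,q_*)$ in the program. Here $t$ is taken modulo $T$ in (S) and is ignored in (R). Choose $\eta\in(0,1/2)$ so small that, for $(t,q)\in\cC$ and horizontal $u$ with $\|u\|\le\eta$, Lemma \ref{track} applies on a slightly larger compact set to the braking path
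\[
q+(s-s^2/2)u,\qquad0\le s\le1.
\]
This path is horizontal because $\mip{u,Ku}=0$.

Take such a state at ball 1 and an order $(q_*,\sigma,\alpha)$. Continue the braking path to $q_*$ by Lemma \ref{cat}, so that the total increment of $U$ is $\alpha$. Parametrize this continuation slowly, stopping at its ends and corners. Then rest at $q_*$ for a time greater than 1, so long that the earlier pieces have negligible weight in all time averages.

Apply Lemma \ref{track} to the three pieces, choosing the tolerances in reverse order, and use the stress $\sigma$ on the last piece. There $|w|$ is close to 1. We obtain a finite sequence of flights, which we call a move. It satisfies \eqref{moveR} or \eqref{moveS}, and ends at ball 1 with
\begin{equation}\label{return}
(t,q)\in\operatorname{int}\cC,\qquad\|u\|<\eta.
\end{equation}

The same path serves for all nearby states and orders, and for all small $\eps$. The pairs of states and orders considered form a compact set. So there is $a_1>0$ such that, for all small $\eps$, a move exists for every order and every state at ball 1 in
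\[
\cS=\{(t,q)\in\cC,\ \|u\|\le\eta,\ \|u^{\rm ver}\|\le a_1\}.
\]
We have $\kappa L_K=\mip{u,Kq}+O(\eps|K|)$, and we will start from a state with $u=0$. We can therefore fix $\eps$ and $a$ so small that \eqref{continue} implies $\|u^{\rm ver}\|\le a_1$.

\smallskip\noindent
\emph{Step 2: stability.}
With $\eps$ fixed, each move is a finite composition of the maps $Z$, and its properties are strict inequalities. By compactness, finitely many moves suffice. Moreover, there is $\delta_3>0$ such that the move assigned to a state in $\cS$ and an order keeps its properties when the state is changed by at most $\delta_3$, and when $\kappa$, $r$ and all offsets $|y|$ are at most $\delta_3$.

This determines $E_0$ and gives the bounds on $\Delta t$. Energy is conserved when $\kappa=0$, so a move changes it by a factor $1+O(\kappa)$. Append the counters to the state. Let $C_2\ge1$ be a common Lipschitz constant for the maps $N$ and $Z$ on the neighborhoods used.

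\smallskip\noindent
\emph{Step 3: shadowing.}
We need states $z_k$ and unit vectors $b_k$ such that
\begin{equation}\label{chain}
b_k=N_k(z_k,2rb_{k+1}),\qquad z_{k+1}=Z_k(z_k,2rb_{k+1}),
\end{equation}
where $N_k,Z_k$ belong to the $k$-th strut chosen. Let $r\le1/(16C_2^2)$. We construct maps $\zeta_k$ from the unit sphere to the space of states, with Lipschitz constants at most $4C_2r$. The map $\zeta_0$ is constant and equal to the initial state.

Given $\zeta_k$ and a unit vector $b'$, the map $b\mapsto N_k(\zeta_k(b),2rb')$ contracts the sphere by a factor at most $1/4$. Its fixed point $b=f_k(b')$ is a $4C_2r$-Lipschitz function of $b'$. Put
\[
\zeta_{k+1}(b')=Z_k\big(\zeta_k(f_k(b')),2rb'\big).
\]
The Lipschitz constant of this map is at most $C_2((4C_2r)^2+2r)\le4C_2r$, as required.

Each value of $b_k$ determines a provisional motion through the first $k$ flights, by $b_j=f_j(b_{j+1})$ and $z_j=\zeta_j(b_j)$. The range of $\zeta_k$ has diameter at most $8C_2r$. At the start of a move, take any point of this range as the reading. By \eqref{return} and the continuation conditions, it lies in $\cS$ apart from the small value of $\kappa$. Choose the order and take the assigned move. By Step 2, for small $r$ this move works for all provisional motions at once. So the induction continues.

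By compactness of the sphere, there is an infinite sequence with $b_k=f_k(b_{k+1})$ for all $k$. Together with $z_k=\zeta_k(b_k)$ it solves \eqref{chain}, and all readings are within $8C_2r$ of the true values.

It remains to check that no other collisions occur. The configurations stay in a compact set, so for small $r$ the heavy balls touch neither each other nor the wall. The struts are free, so the light ball stays away from all other balls and meets the wall only where intended. Near either end of a flight, its squared distance to the center of the heavy ball there is a convex function of $\tau$. By Lemma \ref{flight}, this distance increases at departure and decreases at arrival. Hence it exceeds $2r$ in between. Thus \eqref{chain} describes a true motion of hard balls. \qed

\end{document}
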